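\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Homeo}{{\rm Homeo}}
\newcommand{\Emb}{{\rm Emb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Exotic loops and higher families of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $K3$ surface. We show that $\pi_1(\Diff(X))$ has a free abelian direct summand of infinite rank which maps to zero in $\pi_1(\Homeo(X))$, and that among any eight consecutive homotopy groups of $\Diff(X)$ at least one is not finitely generated. For $X \# (S^2 \times S^2)$, the $n$-th homotopy group of the diffeomorphism group fails to be finitely generated for every $n \ge 4$. The proofs combine the families Bauer--Furuta invariant with periodic elements in the homotopy groups of spheres.
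\end{abstract}

\maketitle

\section{Introduction}

For a closed manifold of even dimension at least $6$ with finite fundamental group, the homotopy groups of the diffeomorphism group are finitely generated \cite{bkk}. Gauge theory shows that dimension four is different. We recall the results closest to ours, and refer to \cite{kon} for a survey.

\begin{itemize}
\item{Baraglia proved that $\pi_1(\Diff(K3))$ has a free abelian direct summand of infinite rank \cite{bar}.}
\item{J. Lin found such summands for many other $4$-manifolds, generated by twists along $(-2)$-spheres. The generators are non-trivial in the homeomorphism group, and he asked whether his summands contain any topologically trivial loops other than zero \cite[Remark 2]{lin}.}
\item{For each $n$, Auckly--Ruberman constructed a simply-connected $4$-manifold, depending on $n$, with an infinite rank summand of topologically trivial elements in $\pi_n(\Diff)$ \cite{ar}.}
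\item{Kang--Park--Taniguchi showed that $\pi_0(\Diff(K3)) \to \pi_0(\Homeo(K3))$ is not injective \cite{kpt}.}
\end{itemize}

Throughout the paper $X$ is a $K3$ surface, $\widehat{X} = X \# (S^2 \times S^2)$ and
\[
K_n = \ker\big( \pi_n(\Diff(X)) \to \pi_n(\Homeo(X)) \big).
\]
Our first theorem strengthens the main theorem of \cite{bar} in two directions.

\begin{theorem}\label{thm:k3}
\leavevmode
\begin{enumerate}
\item $K_1$ contains a free abelian group of countably infinite rank which is a direct summand of $\pi_1(\Diff(X))$.
\item If $n \equiv 2, 3$ or $4 \pmod 8$ is positive, then at least one of $K_n$, $K_{n+2}$ is not finitely generated.
\end{enumerate}
In particular, any eight consecutive positive integers include an $n$ for which $\pi_n(\Diff(X))$ is not finitely generated.
\end{theorem}

The loops in (1) are linear combinations of Lin's twists, so his question has a positive answer for $K3$. One would like to replace (2) by the statement that $\pi_n(\Diff(X))$ is not finitely generated for every $n \ge 1$. We do not prove this, and we cannot say which of the two groups in (2) is the large one (see Remark \ref{rem:limit}). After one stabilisation, however, we obtain all but the first three degrees.

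\begin{theorem}\label{thm:stab}
For every $n \ge 4$, the group $\pi_n(\Diff(\widehat{X}))$ is not finitely generated.
\end{theorem}

We know of no earlier example of a closed simply-connected manifold for which infinite generation has been established in infinitely many degrees. Note that we make no claim about the ranks of the higher groups.

The proofs run as follows. A neighbourhood $R \subset X$ of an elliptic fibre of type IV contains infinitely many $(-2)$-spheres, and the twists along them are linearly independent. We show that they span only a finitely generated group in $\pi_1(\Diff_\partial(R \# (S^2 \times S^2)))$. Since $X$ has topological $S^2 \times S^2$ summands, this gives Theorem \ref{thm:k3} (1). Using $k$ fibres at once we obtain families over $(S^2)^k$ with odd Seiberg--Witten invariant and trivial Dirac index. When the index is trivial, the Seiberg--Witten class comes from a stable map to a stunted projective space. This restricts the cells that can be attached to the base of a family. If the relevant homotopy groups were finitely generated, we could attach a forbidden cell.

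Several ideas are borrowed. The Steenrod square constraint, which is the first case of the restriction above, is due to Baraglia--Konno \cite{bk}. Raising the degree of a stably trivial family by means of a reflection of $S^2 \times S^2$ is the method of \cite{rub,ar}. The light bulb theorem was applied to single stabilisations in \cite{akmrs}. Periodic elements of the stable stems were used to study diffeomorphism groups in high dimensions by Crowley--Schick \cite{cs}. We also rely on two gluing theorems, from \cite{lin} and \cite{tom}, which are stated where they are needed.

In \textsection \ref{sec:sw} we set up the invariants and the homotopy theory. In \textsection \ref{sec:twist} we compute the invariants of products of twists and find the relations that hold after one stabilisation. Theorem \ref{thm:k3} is proved in \textsection \ref{sec:k3} and Theorem \ref{thm:stab} in \textsection \ref{sec:stab}.

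\section{Families Seiberg--Witten invariants and stable homotopy}\label{sec:sw}

Let $M$ be $X$ or $\widehat{X}$. We identify $H^2(M;\Z)$ with $H_2(M;\Z)$. For $u \in H^2(M;\Z)$ let $\mathfrak{s}_u$ be the spin$^c$-structure with $c_1 = 2u$. Its Dirac operator has complex index $q = 2 + u^2/2$.

A {\em family} $E \to Z$ is a bundle with fibre $M$ and structure group $\Diff(M)$ over a finite connected CW complex. Such a complex is a retract of a closed manifold, and over a manifold a family can be made smooth \cite{mw}. Invariants over $Z$ are defined by pulling back along the retraction and then restricting to $Z$.

If $E$ contains a trivial bundle $E_0$ of $4$-discs, then the Serre spectral sequence gives $H^2(E,E_0) \cong H^2(M)^{\pi_1(Z)}$, with $\Z$ or $\Z_2$ coefficients. In this case the vertical tangent bundle is spin, and $\mathfrak{s}_u$ extends over $E$ for every monodromy invariant $u$. In any family, two extensions of $\mathfrak{s}_u$ differ by a line bundle from $Z$, which does not affect the moduli space.

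We recall what we need from \cite{bk}. Given an extension of $\mathfrak{s}_u$, let $D \in K^0(Z)$ be the index of the family of Dirac operators and $H^+ \to Z$ the bundle of self-dual harmonic forms. Finite dimensional approximation of the Seiberg--Witten equations gives a fibrewise $S^1$-equivariant map of sphere bundles
\[
f : S^{V \oplus U} \to S^{V' \oplus U'}, \qquad V - V' = D, \quad U' = U \oplus H^+.
\]
Here $S^1$ acts by scalars on the complex bundles $V, V'$ and trivially on the real bundles $U, U'$, and $f|_{S^U}$ is the inclusion. A {\em chamber} is a homotopy class of nowhere vanishing sections $\phi$ of $H^+$. The section $\phi$ has an equivariant Thom class $\phi_*(1)$, and the families Seiberg--Witten invariant
\[
SW_u \in H^{b^+(M) + 1 - 2q}(Z)
\]
is obtained from $f^*\phi_*(1) \in H^*_{S^1}(S^{V \oplus U}, S^U)$ by integration over the fibres of the quotient by $S^1$ \cite[Theorem 1.1]{bk}. Equivalently, if $f$ is transverse to $\phi$, it is the push-forward of $1$ from $\mathcal{M} = f^{-1}(\phi)/S^1$. It is natural under pullback. We use $\Z_2$ coefficients unless stated otherwise.

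If $Z$ is simply-connected, projection to a fixed maximal positive subspace of $H^2(M;\mathbb{R})$ trivialises $H^+$. We then use the chamber given by a constant section, which is the canonical chamber of \cite{bar,lin}. In this situation the formula of \cite[\textsection 1.2]{bk} for Steenrod squares gives
\begin{equation}\label{equ:sq}
Sq^2 (SW_u) = c_1(D) \, SW_u \qquad \text{if } q \text{ is even.}
\end{equation}

Let $\CP^\infty_a$ denote the Thom spectrum of $a$ times the universal line bundle. Its bottom cell has dimension $2a$. The next result is a form of the families Bauer--Furuta invariant.

\begin{proposition}\label{prop:bf}
Suppose that $Z$ is simply-connected and that $D$ is trivial. Then $SW_u$ is the pullback of the bottom cohomology class under a stable map
\[
\beta : Z_+ \to \Sigma^{b^+(M)+1} \CP^\infty_{-q}.
\]
\end{proposition}
\begin{proof}
We may replace $Z$ by a closed manifold. The circle acts freely away from $S^U$, and $f(S^U)$ misses $\phi$, so $f$ can be made equivariantly transverse to $\phi$. Then $\mathcal{M}$ is a closed manifold. For the line bundle $L \to \mathcal{M}$ associated to $f^{-1}(\phi) \to \mathcal{M}$ we have
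\[
T\mathcal{M} \oplus \mathbb{R} \oplus U' \oplus (V' \otimes L) \cong TZ \oplus U \oplus (V \otimes L).
\]
So the virtual normal bundle $\nu$ of $\mathcal{M} \to Z$ is $\mathbb{R}^{b^+(M)+1} - qL$. Let $\beta$ be the Pontryagin--Thom map $Z_+ \to \mathcal{M}^\nu$ followed by the map of Thom spectra induced by the classifying map of $L$. It pulls the Thom class back to the push-forward of $1$.
\end{proof}

The hypothesis on $D$ will be verified using the following lemma.

\begin{lemma}\label{lem:index}
Let $Z'$ be a simply-connected subcomplex of $Z$ over which $E$ is topologically trivial. Suppose that the remaining cells of $Z$ have dimension at least $4$ and that $H^*(Z;\Z)$ is torsion-free. Then every $\mathfrak{s}_u$ has an extension over $E$ with $c_1(D) = 0$. If the remaining cells have dimension at least $5$, then $D$ is trivial.
\end{lemma}
\begin{proof}
Identify $E' = E|_{Z'}$ with $Z' \times M$. The classes $w_2$ and $\chi$ (the Euler class), and the rational class $p_1$, of the vertical tangent bundle depend only on the underlying microbundle. On $E'$ they are therefore pulled back from $M$. Restriction $H^2(E) \to H^2(E')$ is an isomorphism. Hence $w_2 = 0$, and each $v \in H^2(M)$ has a unique extension $\tilde{v}$ whose restriction to $E'$ is pulled back from $M$. Twist a spin structure by $\tilde{u}$. The index theorem gives $ch(D) = \int_{E/Z} e^{\tilde{u}} \hat{A}$. This is constant on $Z'$, so $c_1(D) = 0$.

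If the remaining cells have dimension at least $5$, then $H^4(E;\mathbb{Q}) \to H^4(E';\mathbb{Q})$ is injective. So there is a class $o \in H^4(E;\mathbb{Q})$ with $\tilde{v}\tilde{w} = (v \cdot w) o$ for all $v,w$, and $p_1, \chi$ are multiples of $o$. Given $v$, choose $w$ with $v \cdot w = 0$ and $w^2 \neq 0$. Then $(w \cdot w)\, o \tilde{v} = \tilde{w}\tilde{w}\tilde{v} = 0$. Thus $o\tilde{v} = 0$ for all $v$, and also $o^2 = 0$. Since $\hat{A}$ is a polynomial in $p_1$ and $p_2 = \chi^2$, the class $e^{\tilde{u}} \hat{A}$ has no terms of degree greater than $4$. Hence $ch(D) = q$. The Chern character is injective because $H^*(Z;\Z)$ is torsion-free.
\end{proof}

We finish the section by collecting the homotopy classes along which cells will be attached.

\begin{lemma}\label{lem:stems}
Let $j > 0$.
\begin{enumerate}
\item If $j \equiv 1,2,3 \pmod 8$, some $\gamma \in \pi_{j+2}(S^2)$ has order two in $\pi_j^s$.
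\item If $j \equiv 0,1,2,3,7 \pmod 8$, some $\gamma \in \pi_{j+5}(S^5)$ has order two in $\pi_j^s$.
\item If $j \equiv 0,1,2 \pmod 8$, there is a $\gamma \in \pi_{j+9}(S^9)$ whose stable class, composed with the inclusion of the bottom cell, has order two in $\pi^s_{j+4}(\CP^\infty_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P^m = S^{m-1} \cup_2 e^m$. The Adams map desuspends to a map $A : P^{13} \to P^5$ inducing an isomorphism in $K$-theory (\cite{cn}, see also \cite[\textsection 2]{dav}). Restrict its $i$-th iterate to the bottom cell to get $S^{8i+4} \to P^5$. Composing with an extension $P^5 \to S^3$ of the Hopf map $\eta$, or with the pinch map, gives
\[
\mu_i \in \pi_{8i+4}(S^3), \qquad \alpha_i \in \pi_{8i+4}(S^5).
\]
Both are killed by $2$, and $\mu_0 = \eta$. By \cite[\textsection 12]{ad}, $\alpha_i$ is stably non-zero for $i \ge 1$, and $\mu_i$, $\mu_i \eta$ have non-zero images in $KO_{8i+1}$, $KO_{8i+2}$.

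The class $\mu_i \eta^2$ is stably non-zero too. Otherwise $\mu_i\eta$ would extend to a stable map $\Sigma^{8i+2} C\eta \to S^0$, where $C\eta$ is the cone of $\eta$. This map has finite order and $\widetilde{KO}{}^0(\Sigma^{8i+2} C\eta) \cong \Z$, so $\mu_i\eta$ would vanish in $KO_{8i+2}$.

Next let $\sigma \in \pi_7^s$ be the Hopf map and complete $KO$ at $2$. For a finite spectrum $T$, the fibre of $\psi^3 - 1$ on $KO \wedge T$ is the $K(1)$-localisation $L_{K(1)}T$ \cite{bou}. Let $\partial$ be the connecting map. For the sphere, $\sigma = \partial b$ for some generator $b$ of $KO_8$. So for $x \in \pi^s_m(T)$ with image $h(x) \in KO_m(T)$, we have $x\sigma = \pm \partial( h(x) b)$ in $\pi_{m+7}(L_{K(1)}T)$. If $KO_m(T) \cong \Z_2$, the group of order two, then $\psi^3 - 1$ vanishes on $KO_{m+8}(T)$ and $\partial$ is injective there. In that case $h(x) \neq 0$ implies $x\sigma \neq 0$. Taking $T = S^0$, we see that $\mu_i \sigma$ and $\eta\mu_i\sigma$ are stably non-zero.

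Now take $T = \CP_2^{2r} = \CP^{2r}/\CP^1$. Twice a line bundle is spin, so the Thom class shows that $KO_*(S^4) \to KO_*(T)$ is injective. The quotient $T/S^4$ is built from even suspensions of $C\eta$, and $KO \wedge C\eta \simeq KU$, so its odd $KO$-homology vanishes. Hence $KO_{8i+5}(T) \cong \Z_2$. It follows that $\mu_i$, $\mu_i\eta$ and $\mu_i\sigma$ are non-zero on the bottom cell of $T$, for every $r$. All three are defined on $S^9$, which proves (3).

The composite $\mu_i\sigma$ is defined on $S^3$ when $i \ge 1$. In place of $\mu_0\sigma$ we use Toda's class $\varepsilon \in \pi_{11}(S^3)$, for which $\varepsilon$ and $\eta\varepsilon$ stably have order two \cite[Chapter VII]{tod}. For (2), take suspensions of $\mu_i$, $\mu_i\eta$, $\mu_i\eta^2$, $\alpha_i$, $\varepsilon$ and $\mu_i\sigma$. For (1), take $\eta : S^3 \to S^2$ and its composites with $\mu_i$, $\mu_i\eta$, $\varepsilon$ and $\mu_i \sigma$.
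\end{proof}

\section{Twists along $(-2)$-spheres}\label{sec:twist}

We write $\Diff_\partial$ for diffeomorphisms which are the identity near the boundary, and identify $\pi_1(\Diff_\partial)$ with $\pi_2(B\Diff_\partial)$.

Let $N$ be the disc bundle over $S^2$ of Euler number $-2$, with $SO(2)$ rotating the fibres. On $\partial N \cong SO(3)$ this action extends to an action of $SO(3)$. So the bundle
\[
SO(3) \times_{SO(2)} N \to S^2
\]
has trivialised boundary and defines an element of $\pi_1(\Diff_\partial(N))$. An oriented $(-2)$-sphere $S$ in an oriented $4$-manifold determines an embedding of $N$ up to isotopy, and hence a class $g_S \in \pi_1(\Diff_\partial)$. Up to sign this is the generalised Dehn twist of \cite{lin}. It depends only on the isotopy class of $S$, and conjugation by an orientation preserving diffeomorphism $\varphi$ takes $g_S$ to $g_{\varphi(S)}$.

Realise $X$ as the elliptic surface with Weierstrass equation
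\begin{equation}\label{equ:wei}
y^2 = x^3 + a(z),
\end{equation}
where $a$ has degree $12$ and its roots are at most double. Over a double root lies a fibre of type IV, consisting of three $(-2)$-spheres $S, S', S''$ meeting pairwise transversally at one point. Let $R$ be the preimage of a small closed disc around such a root. It is simply-connected. Let $\delta = [S]$ and let $F$ be the fibre class, which is orthogonal to all of $H_2(R)$. Put $e = 2F$.

Reflection in a $(-2)$-sphere is realised by a diffeomorphism supported near the sphere. Reflecting $S''$ in $S'$ gives a sphere of class $F - \delta$. Let $t \in \Diff_\partial(R)$ be the reflection in this sphere followed by the reflection in $S$. Then
\[
t_*\delta = \delta + e, \qquad t_* e = e.
\]
Conjugation by $t$ makes $\pi_1(\Diff_\partial(R))$ a module over $\Lambda = \Z[t,t^{-1}]$. With $g = g_S$, the element $t^j g$ is the twist along $t^j(S)$.

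Suppose that $R_1, \dots, R_k$ are disjoint neighbourhoods of this kind, with corresponding classes $\delta_s$ and $g_s$. Given $\lambda_1, \dots, \lambda_k \in \Lambda$, the classes $\lambda_s g_s$ define a map
\[
(S^2)^k \to \prod_s B\Diff_\partial(R_s) \to B\Diff(X),
\]
and so a family $E(\lambda_1, \dots, \lambda_k)$. For $l \in \Z$ set
\[
u_l = \delta_1 + \dots + \delta_k + l e .
\]
Then $u_l^2 = -2k$, so that $q = 2-k$ and $SW_{u_l}$ has degree $2k$.

We will use the following case of Lin's switching formula \cite[Theorem M]{lin}. Let $X = M_1 \cup M_2$, where the common boundary is an $L$-space, $b_1(M_1) = b^+(M_1) = 0$ and $b^+(M_2) > 1$. Consider a spin$^c$ family over a closed simply-connected manifold $Q$ of dimension $2k$, whose fibre has expected dimension $-2k$. Suppose that on the $M_2$ side both the family and its spin$^c$-structure are products. If $\mathfrak{s}$ is a spin$^c$-structure on $X$ of expected dimension $0$ which agrees with the given one on $M_2$, then the integral invariant in the canonical chamber satisfies
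\begin{equation}\label{equ:lin}
\langle SW, [Q] \rangle = \pm \langle c_k(-D), [Q] \rangle \, SW(X,\mathfrak{s}).
\end{equation}

\begin{proposition}\label{prop:comp}
For the family $E(t^{j_1}, \dots, t^{j_k})$, the integral invariant $SW_{u_l}$ takes the value $\pm 1$ on $[(S^2)^k]$ if $l = \sum_s j_s$, and is zero otherwise. For a general family $E(\lambda_1, \dots, \lambda_k)$ we have
\[
\sum_l \langle SW_{u_l}, [(S^2)^k] \rangle \, t^l = \lambda_1 \cdots \lambda_k \pmod 2.
\]
\end{proposition}
\begin{proof}
Let $M_1$ be a boundary connected sum of tubular neighbourhoods of the spheres $t^{j_s}(S_s)$. Its boundary is a connected sum of copies of $\mathbb{RP}^3$, which is an $L$-space. The class $u_l$ is the sum of the classes of these spheres and $w = (l - \sum_s j_s)e$. We have $w^2 = 0$, and $w$ is represented by smooth fibres disjoint from $M_1$. The zero sections of the $k$ bundles with fibre $N$ are submanifolds of codimension two in the total space. Let $z_1, \dots, z_k$ be their dual classes. Twisting the spin structure by $w + \sum_s z_s$ gives an extension of $\mathfrak{s}_{u_l}$ to which (\ref{equ:lin}) applies, with $\mathfrak{s} = \mathfrak{s}_w$. Recall that $SW(X,\mathfrak{s}_w)$ is $\pm 1$ for $w = 0$ and is zero otherwise. So it suffices to show that $c_k(-D)$ is a generator.

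Choose connections which are products away from the $N$-bundles, and which on the $s$-th $N$-bundle are pulled back from the $s$-th factor of the base. The index theorem then gives $ch(D) = q + \sum_s c_s x_s$. Here $x_s$ generates $H^2$ of the $s$-th factor and
\[
c_s = \int \Big( \frac{z_s^3}{6} - \frac{z_s p_1}{24} \Big),
\]
integrated over $SO(3) \times_{SO(2)} N$. The zero section of this bundle is $S^2 \times S^2$, and its normal bundle $\nu$ has bidegree $(\pm 2, -2)$. On it $z_s^2$ and $p_1$ both restrict to $c_1(\nu)^2 = \mp 8$. Hence $c_s = \mp 8 (\frac16 - \frac1{24}) = \mp 1$ and $c_k(-D) = \pm x_1 \cdots x_k$.

For the last statement, note that $E(\lambda_1, \dots, \lambda_k)$ is pulled back from a family over a product of $k$ wedges of spheres, with one sphere for each monomial that occurs. By naturality the invariant is multilinear in $\lambda_1, \dots, \lambda_k$.
\end{proof}

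Let $\widehat{R}$ be obtained from $R$ by adding a collar and taking the connected sum with $S^2 \times S^2$ inside the collar. The rest of this section proves that the twists $t^j g$, although independent in $R$, satisfy a recurrence in $\widehat{R}$.

\begin{theorem}\label{thm:rec}
There is a monic polynomial $p \in \Z[t]$ with constant term $1$ such that $p\Lambda g$ maps to zero in $\pi_1(\Diff_\partial(\widehat{R}))$.
\end{theorem}

We need a standard consequence of embedding calculus.

\begin{lemma}\label{lem:emb}
If $Y$ is a compact simply-connected $4$-manifold, then the group $\pi_2(\Emb(S^1 \times D^3, {\rm int}\, Y))$ is finitely generated, for any basepoint.
\end{lemma}
\begin{proof}
Consider the property that $\pi_i$ is finitely generated for all $i \ge 2$ and all basepoints. It passes to homotopy pullbacks, and from the base and fibres of a fibration to the total space. Restriction to the core circle has fibres which are empty or equivalent to ${\rm Map}(S^1,O(3))$. Taking the unit tangent vector at a point maps $\Emb(S^1,Y)$ to the sphere bundle of $Y$, with fibre the space of arcs with fixed ends in $Y_0 = Y \setminus {\rm int}\, D^4$. So it suffices to consider this space of arcs.

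Since the codimension is three, its map to the $m$-th stage of the Taylor tower has connectivity tending to infinity with $m$ \cite{gw,gk}. Each stage is a finite homotopy limit of spaces equivalent to ordered configuration spaces of points in $Y_0$ with unit tangent vectors \cite{sin}. These have the homotopy type of simply-connected finite complexes, so their homotopy groups are finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $G_1, G_2 \subset \widehat{R} \setminus R$ be the two factors of $S^2 \times S^2$. For $i = 1,2$, let $C_i$ be the complement of a thin open tubular neighbourhood of $G_i$, and let $Y_i = C_i \cup (S^1 \times D^3)$ be the result of surgery on $G_i$. Then $Y_i \cong R$. Isotopy extension gives an exact sequence
\[
\pi_2(\Emb(S^1 \times D^3, {\rm int}\, Y_i)) \to \pi_1(\Diff_\partial(C_i)) \to \pi_1(\Diff_\partial(Y_i)).
\]
Let $A_i$ be the image of the first group in $\pi_1(\Diff_\partial(\widehat{R}))$. It is finitely generated by Lemma \ref{lem:emb}. By exactness:
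\begin{itemize}
\item[($*$)] if two $(-2)$-spheres in $C_i$ are isotopic in $Y_i$, then their twists in $\widehat{R}$ differ by an element of $A_i$.
\end{itemize}

Write $\Sigma_j = t^j(S)$. Let $\Sigma_j'$ be obtained by tubing $\Sigma_j$ to a parallel copy of $G_2$, along a tube which misses $G_1$ and otherwise stays outside a neighbourhood of $G_2$. It is a $(-2)$-sphere of class $\delta + je + [G_2]$ meeting $G_1$ transversally in one point. In $Y_2$ the parallel copy of $G_2$ bounds a ball, so $\Sigma'_j$ is isotopic to $\Sigma_j$ there. By ($*$),
\begin{equation}\label{equ:a2}
g_{\Sigma_j'} - g_{\Sigma_j} \in A_2 .
\end{equation}

We now use Wall's construction \cite{wall}. Drag the surgery circle in $Y_1$ around a sphere representing $e$. As $Y_1$ is spin, the circle returns with its original framing. This gives $\varphi \in \Diff_\partial(C_1)$ which is isotopic to the identity in $Y_1$. Its extension to $\widehat{R}$ fixes $G_1$ and, for the appropriate direction of dragging, sends $[G_2]$ to $[G_2] + e$. It acts trivially on $H_2(R)$ because $e$ is orthogonal to $H_2(R)$. By ($*$),
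\begin{equation}\label{equ:a1}
\varphi \cdot g_{\Sigma_j} - g_{\Sigma_j} \in A_1 .
\end{equation}

The spheres $\varphi(\Sigma_j')$ and $\Sigma'_{j+1}$ are homologous. Each meets $G_1$, which has trivial normal bundle, transversally in one point. Gabai's light bulb theorem \cite[Theorem 1.2]{gab} says that two such spheres in a simply-connected $4$-manifold are isotopic. Hence $g_{\Sigma'_{j+1}} = \varphi \cdot g_{\Sigma'_j}$. Together with (\ref{equ:a2}) and (\ref{equ:a1}) this gives
\[
g_{\Sigma_{j+1}} - g_{\Sigma_j} \in A_1 + A_2 + \varphi \cdot A_2 \qquad \text{for all } j \in \Z.
\]
So the image of the module $\Lambda g$ in $\pi_1(\Diff_\partial(\widehat{R}))$ is a finitely generated abelian group. It is therefore annihilated by $p_+(t)$ and $p_-(t^{-1})$ for some monic polynomials $p_\pm$. With $d = \deg p_-$, take $p = t^{d+1} p_+(t) + t^d p_-(t^{-1})$.
\end{proof}

When several neighbourhoods $R_s$ are in use, we let $p$ be the product of the corresponding polynomials, so that Theorem \ref{thm:rec} holds for all of them with the same $p$.

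\section{The $K3$ surface}\label{sec:k3}

In (\ref{equ:wei}) take $a(z) = (z^7 - \epsilon) a_0(z)$, where $a_0$ has degree $5$, two double roots and one simple root, $a_0(0) \neq 0$, and $\epsilon$ is small. Let $R_1, R_2$ correspond to the double roots.

\begin{lemma}\label{lem:top}
The subgroup $p\Lambda g_1$ maps to zero in $\pi_1(\Homeo_\partial(X \setminus {\rm int}\, R_2))$. The same holds with the indices exchanged.
\end{lemma}
\begin{proof}
Near $x = y = z = 0$, and away from $R_1 \cup R_2$, the surface contains the Milnor fibre of the singularity $x^3 - y^2 + z^7$. This is simply-connected, and its intersection form is even and unimodular of signature $(2,10)$. By Freedman's theorem it has a topological $S^2 \times S^2$ connected summand (\cite{fre}, \cite[\textsection 10.3]{fq}). Hence the complement of ${\rm int}(R_1 \cup R_2)$ is homeomorphic to $X' \# (S^2 \times S^2)$ for some connected $X'$. We may take the connected sum to be formed in a collar of $\partial R_1$. So the inclusion of $R_1$ extends to a topological embedding of $\widehat{R}_1$ in $X \setminus R_2$. Now apply Theorem \ref{thm:rec} and extend by the identity.
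\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k3} (1)]
For a root $u$, evaluating the integral invariant $SW_u$ on families over $S^2$ gives a homomorphism $sw_u : \pi_1(\Diff(X)) \to \Z$. On any given element only finitely many of these are non-zero \cite[Theorems 1.2 and 1.3]{bar}. By Proposition \ref{prop:comp} with $k=1$, we can choose signs so that
\[
\pi_1(\Diff(X)) \to \Lambda, \qquad h \mapsto \sum_l \pm sw_{\delta_1 + le}(h) \, t^l
\]
sends $\lambda g_1$ to $\lambda$ for all $\lambda \in \Lambda$. Thus $\Lambda g_1 \cong \Lambda$ is a direct summand of $\pi_1(\Diff(X))$. The extreme coefficients of $p$ equal $1$, so $\Lambda/p\Lambda$ is free abelian and $p\Lambda$ is a direct summand of $\Lambda$. Therefore $p\Lambda g_1$ is a direct summand of $\pi_1(\Diff(X))$, free of countably infinite rank. It lies in $K_1$ by Lemma \ref{lem:top}.
\end{proof}

We will repeatedly use the following observation. If $(h_j)_{j \in \Z}$ are elements of a finitely generated abelian group, then some $h_j$ is an integer combination of $h_0, \dots, h_{j-1}$. So there is a relation $\sum_j m_j h_j = 0$ for which $\sum_j m_j t^j \in \Lambda$ has a coefficient equal to $1$, and in particular is non-zero mod $2$.

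\begin{proof}[Proof of Theorem \ref{thm:k3} (2)]
Suppose that $K_n$ and $K_{n+2}$ are both finitely generated. Choose $\gamma \in \pi_{n+1}(S^2)$ as in Lemma \ref{lem:stems} (1), with $\gamma = \eta$ if $n = 2$. Let $W = \bigvee_{j \in \Z} S^2_j$, with inclusions $\iota_j : S^2 \to W$. For $s = 1,2$, map $W$ to $B\Diff_\partial(R_s)$ using $t^j p \, g_s$ on the $j$-th sphere. The product of these maps gives
\[
\Phi : W \times W \to B\Diff(X).
\]
By Lemma \ref{lem:top}, $\Phi$ becomes null-homotopic in $B\Homeo(X)$.

Consider the classes $\iota_j \circ \gamma$ in the second factor. Their images under $\Phi$ lie in $K_n \subset \pi_{n+1}(B\Diff(X))$. So there is $m = \sum_j m_j t^j \in \Lambda$, non-zero mod $2$, such that $\Phi$ kills $c = \sum_j m_j (\iota_j \circ \gamma)$. Let $W' \subset W$ be the wedge of the spheres with $m_j \neq 0$, and let $C = W' \cup_c e^{n+2}$. Then $\Phi$ extends to
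\[
(W \times W') \cup (* \times C) \to B\Diff(X).
\]

The obstruction to extending further over the cell $S^2_i \times e^{n+2}$ is an element $\tau_i \in \pi_{n+3}(B\Diff(X))$. We claim that $\tau_i \in K_{n+2}$. By Lemma \ref{lem:top}, the map from the first factor $W$ to $B\Homeo_\partial(X \setminus {\rm int}\, R_2)$ is null-homotopic as a based map. So, in $B\Homeo(X)$, the map displayed above is homotopic to one that factors through the projection to $C$. Such a map extends over $W \times C$, which proves the claim.

Hence there is $\lambda = \sum_i \lambda_i t^i \in \Lambda$, non-zero mod $2$, with $\sum_i \lambda_i \tau_i = 0$. Pull back along the map $S^2 \to W$ representing $\sum_i \lambda_i \iota_i$. By naturality of the obstruction cocycle, the resulting map extends over
\[
Z = S^2 \times C.
\]
We obtain a family of $K3$ surfaces over $Z$ which is topologically trivial over $Z' = S^2 \times W'$. Its restriction to $S^2 \times S^2_j$ is $E(\lambda p, t^j p)$.

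The polynomial $\lambda m p^2$ is non-zero mod $2$. Choose $l$ such that its coefficient of $t^l$ is odd, and let $u = u_l$, so that $q = 0$. Put $y_j = \langle SW_u, [S^2 \times S^2_j] \rangle \in \Z_2$. By Proposition \ref{prop:comp}, $y_j$ is the coefficient of $t^l$ in $\lambda t^j p^2$. Therefore
\begin{equation}\label{equ:odd}
\sum_j m_j y_j = 1 .
\end{equation}
The cohomology of $Z$ is torsion-free and the cells outside $Z'$ have dimensions $n+2$ and $n+4$, so Lemma \ref{lem:index} applies.

If $n = 2$, then $c_1(D) = 0$ and (\ref{equ:sq}) gives $Sq^2(SW_u) = 0$. Write $SW_u = x \times y + 1 \times y'$, where $x$ generates $H^2(S^2)$, $y \in H^2(C)$ and $y' \in H^4(C)$. Then $Sq^2(SW_u) = x \times Sq^2 y$. Since $Sq^2$ detects $\eta$, the value of $Sq^2 y$ on the top cell of $C$ is $\sum_j m_j y_j$. This contradicts (\ref{equ:odd}).

If $n > 2$, then $D$ is trivial. Proposition \ref{prop:bf} gives a stable map from $Z_+$ to $\Sigma^4 \CP^\infty_0 = \Sigma^4 \CP^\infty_+$, which we compose with the projection to $S^4$. Restrict it to the stable wedge summand $S^2 \wedge C$ of $Z$. The result has some degree $d_j \equiv y_j \pmod 2$ on $S^2 \wedge S^2_j$, and it kills the attaching map of the top cell. So $(\sum_j m_j d_j)\gamma = 0$ in $\pi^s_{n-1}$. The stable class of $\gamma$ has order two, so this again contradicts (\ref{equ:odd}).

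For the final assertion of the theorem, note that any eight consecutive positive integers contain a pair $n, n+2$ with $n \equiv 2,3$ or $4 \pmod 8$, and that subgroups of finitely generated abelian groups are finitely generated.
\end{proof}

\begin{remark}\label{rem:limit}
The first factor of $Z$ is the reason that two degrees appear. With one fibre only, we would have $q = 1$ and the target in Proposition \ref{prop:bf} would be $\Sigma^4 \CP^\infty_{-1}$. There the second cell is attached to the bottom cell by $\eta$. Every element of $\pi_i(S^2)$ with $i > 2$ factors through $\eta$, so none of them is detected.
\end{remark}

\section{One stabilisation}\label{sec:stab}

Let $r$ be the product of a reflection in each factor of $S^2 \times S^2$, isotoped to be the identity on a disc. It acts as $-1$ on $H^2$. Let $E \to Q$ be a family of $K3$ surfaces over a closed simply-connected manifold, containing a trivial disc bundle. The fibrewise connected sum of $E$ with the mapping torus of $r$ is a family $E^\# \to Q \times S^1$ with fibre $\widehat{X}$. We regard $H^2(X;\Z)$ as a subgroup of $H^2(\widehat{X};\Z)$.

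We use the families version of Bauer's connected sum theorem \cite{bau}, proved in \cite{tom}. It states that the map $f$ of a fibrewise connected sum is stably, equivariantly and fibrewise homotopic to the smash product of the maps of the two summands.

\begin{proposition}\label{prop:sum}
Let $u \in H^2(X;\Z)$ and suppose that the index bundle of $E^\#$ is trivial of rank $q \le 0$. Then in every chamber
\[
SW_u(E^\#) = SW_u(E) \times \omega,
\]
where $\omega$ generates $H^1(S^1;\Z_2)$.
\end{proposition}
\begin{proof}
We first show that, under this hypothesis, the invariant depends only on the equivariant homotopy class of $f$. After stabilising, we have $V' = V \oplus \mathbb{C}^{-q}$. So the equivariant Euler class of $V'$ is a multiple of that of $V$. Let $h$ be an equivariant homotopy from $f_0$ to $f_1$, not necessarily constant on $S^U$, and let $\phi_0, \phi_1$ be chambers for $f_0, f_1$. Join $\phi_0$ to $\phi_1$ by any path of sections of $U'$. Pulling back the Thom class of this path by $h$ gives a class in
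\[
H^*_{S^1}(I \times S^{V \oplus U}, \partial I \times S^U)
\]
which restricts to $f_i^* \phi_{i*}(1)$ at the two ends. These two classes therefore differ by the coboundary of the class $\kappa \in H^*_{S^1}(S^U)$ obtained by restricting to $(I,\partial I) \times S^U$. (All groups are taken relative to the section at infinity.) Since $h$ maps $I \times S^U$ into $S^{U'}$, the class $\kappa$ is a multiple of the Euler class of $V'$, and hence of the Euler class of $V$. So $\kappa$ extends over $S^{V \oplus U}$ and its coboundary is zero.

We may thus compute with $f \wedge f'$ and the chamber $(\phi,0)$. Here $f, \phi$ belong to $E$, and $f'$ belongs to the mapping torus of $r$ with a spin structure. The index bundle of the latter is trivial of rank zero, and its $H^+$ is the M\"obius bundle. If $\tau$ and $\tau'$ are the Thom classes of the source and target of $f'$, then $f'^*\tau' = \theta\tau$ for some $\theta \in H^1(S^1;\Z_2)$. Restricting to the fixed points gives $\theta = w_1(H^+) = \omega$. Hence
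\[
(f \wedge f')^* (\phi,0)_*(1) = f^*\phi_*(1) \cdot \omega \tau.
\]
This is $\omega$ times the corresponding class for the stabilisation $f \wedge {\rm id}$, which has the same invariant as $f$.
\end{proof}

Now take $a(z)$ in (\ref{equ:wei}) with four double roots, giving $R_1, \dots, R_4$. Form $\widehat{X}$ by a connected sum away from these.

\begin{proposition}\label{prop:sph}
Let $k \in \{2,4\}$. There are classes $\sigma_j \in \pi_{2k+1}(B\Diff(\widehat{X}))$, for $j \in \Z$, such that the value of $SW_{u_l}$ on $\sigma_j$ is the coefficient of $t^l$ in $t^j p^k$, mod $2$.
\end{proposition}
\begin{proof}
Let $Q = (S^2)^k$ and $E = E(t^j p, p, \dots, p)$. The family $E^\#$ is classified by a map
\[
\Psi : Q \times S^1 \to B\Diff(\widehat{X},D^4),
\]
where $D^4$ is a fixed disc away from all supports. We claim that $\Psi|_{Q \times *}$ is null-homotopic. The inclusion of $R_1$ extends to a smooth embedding of $\widehat{R}_1$ in $\widehat{X}$ which avoids $D^4$ and the other $R_s$. By Theorem \ref{thm:rec} we can therefore deform the first of the $k$ factors of $\Psi|_{Q \times *}$ to a constant map, leaving the others unchanged. Repeating this with $R_2, \dots, R_k$ proves the claim.

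So $\Psi$ extends to the space $Y$ obtained by attaching a cone to $Q \times *$. Now $Y \simeq \Sigma(Q_+)$ is homotopy equivalent to a wedge of odd dimensional spheres, exactly one of which has the top dimension $2k+1$. Let $\sigma_j$ be the restriction of $\Psi$ to this sphere. In $H_{2k+1}(Y;\Z_2)$ the sphere represents the image of $[Q \times S^1]$.

The class $u_l$ is monodromy invariant, so $\mathfrak{s}_{u_l}$ extends over the family on $Y$. Its index bundle has rank $2-k \le 0$ and is trivial, since $\widetilde{K}^0(Y) = 0$. The monodromy preserves the splitting $H^2(X) \oplus H^2(S^2 \times S^2)$ and is trivial on the first summand. So $H^+$ is the sum of a trivial bundle of rank three and a line bundle. A constant section of the first summand gives a chamber over $Y$, which restricts to the canonical chamber on the top sphere. By naturality and Proposition \ref{prop:sum}, the value of $SW_{u_l}$ on $\sigma_j$ is $\langle SW_{u_l}(E), [Q] \rangle$. Now apply Proposition \ref{prop:comp}.
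\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $n \ge 4$. If $n - 4 \equiv 0,1,2,3$ or $7 \pmod 8$, put $k = 2$. Otherwise $n \ge 8$ and $n - 8 \equiv 0,1$ or $2 \pmod 8$, and we put $k = 4$. Let
\[
T = \Sigma^5 \CP^\infty_{k-2},
\]
whose bottom cell is $S^{2k+1}$. There is a class $\gamma \in \pi_{n+1}(S^{2k+1})$ such that no odd multiple of its image in $\pi^s_{n+1}(T)$ is zero. For $n = 2k$ we take the identity map. For $n > 2k$ we use Lemma \ref{lem:stems} (2) or (3), noting that the bottom cell of $T$ splits off when $k = 2$.

Suppose that $\pi_n(\Diff(\widehat{X})) = \pi_{n+1}(B\Diff(\widehat{X}))$ is finitely generated. Then there is a relation $\sum_j m_j (\sigma_j \circ \gamma) = 0$ in which some $m_j$ equals $1$. Hence the families $\sigma_j$ with $m_j \neq 0$ extend to a family over
\[
C = \Big( \bigvee_{m_j \neq 0} S^{2k+1}_j \Big) \cup_c e^{n+2}, \qquad c = \sum_j m_j (\iota_j \circ \gamma).
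\]
The cohomology of $C$ is torsion-free and all its cells of positive dimension have dimension at least $5$. By Lemma \ref{lem:index}, with $Z'$ a point, every $\mathfrak{s}_u$ extends over this family with trivial index bundle.

Let $m = \sum_j m_j t^j$ and choose $l$ such that the coefficient of $t^l$ in $m p^k$ is odd. Since $b^+(\widehat{X}) = 4$ and $q = 2-k$, Proposition \ref{prop:bf} applied to $u_l$ gives a stable map $\beta : C \to T$. Its restriction to $S^{2k+1}_j$ is some multiple $d_j$ of the inclusion of the bottom cell. By Proposition \ref{prop:sph}, $d_j$ is congruent mod $2$ to the coefficient of $t^l$ in $t^j p^k$. Hence $\sum_j m_j d_j$ is odd. But $\beta \circ c = 0$, so this odd multiple of $\gamma$ vanishes in $\pi^s_{n+1}(T)$. This contradicts the choice of $\gamma$.
\end{proof}

\end{document}
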